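\documentclass[pre,amsfonts,amssymb,eqsecnum,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\allowdisplaybreaks

\begin{document}

\title{Sharp relations between transport and first arrival for random motion with arbitrary reset times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stochastic resets change both the mean square displacement (MSD) of a random motion and its mean first arrival time (MFAT) to a target. We show that the two effects constrain each other for every reset time distribution, and we find the optimal constraints. Consider a motion whose MSD grows as $t^p$, $0<p\le3$, and whose survival probability decays as $t^{-q}$, $0<q<1$. Let $\kappa$ be the fraction of the MSD that is retained under resets, averaged over logarithmic time. The MFAT is finite if $\kappa$ is below both $q$ and $\Gamma(p+q)/[\Gamma(q)\Gamma(1+p)]$, it is infinite if $\kappa$ is above both, and either can happen in between. This follows from an exact determination of the range of $\kappa$ over all reset distributions with a given tail index. For sub-diffusion, diffusion and L\'evy flights we also obtain a sharp lower bound on the growth of the MFAT with the distance to the target. Finally, for Brownian motion we give a necessary and sufficient condition for a finite MFAT in terms of the MSD alone. In particular, a finite MFAT requires $\kappa\le1/2$.
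\end{abstract}

\maketitle

\section{Introduction}

An animal that forages from a nest has to cover enough ground to find food, and it also has to give up the trips that have gone astray. Returning home more often reduces the territory that it explores, but it may shorten the search. It is natural to ask how much territory must be sacrificed, and whether the efficiency of the search can be inferred from the spreading of the animal when its schedule of returns is unknown.

The basic model of this behavior is due to Evans and Majumdar \cite{EvMa11}. They found that diffusion with resets at a constant rate has a finite equilibrium mean square displacement (MSD) and reaches a target in a finite mean time. Many extensions followed \cite{EvMaSc20}, among them resets at power-law times \cite{NaGu16} and general formulas for the first passage under resets \cite{PaRe17,ChSo18}.

Mas\'o-Puigdellosas, Campos and M\'endez \cite{MaCaMe19} treated a general motion with MSD growing as $t^p$ and survival probability decaying as $t^{-q}$. For Mittag-Leffler reset times with tail exponent $\gamma_R<1$, they showed that the MSD still grows as $t^p$, and that the mean first arrival time (MFAT) is finite when $\gamma_R+q>1$ (see also \cite{ChSo18}). The prefactor of the MSD and the regimes with $\gamma_R\ge1$ were worked out by Bodrova, Chechkin and Sokolov \cite{BoChSo19} and by Singh, G\'orska and Sandev \cite{SiGoSa22}, and further observables were studied in \cite{LaDe19,BaFlMe23}.

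These are the works closest to ours. When the mean reset time is infinite, their asymptotic results assume a power-law tail, and the MSD and the MFAT are computed separately from its exponent. Here we make no assumption on the reset distribution. It may have atoms, gaps or a tail that oscillates on all scales. We derive relations between the two observables from which the reset distribution has been eliminated, and we show that they cannot be improved. Power laws turn out to be extreme cases, and by themselves they give the wrong threshold for a general distribution. For instance, a super-diffusive walker with a finite MFAT can retain strictly more of its MSD than any power law allows.

The paper is organized as follows. In Section \ref{SecGeneral} we find the range of the retained MSD and the resulting criterion for the MFAT. In Section \ref{SecFree} we apply it to several free motions and study how the MFAT depends on the distance to the target. Section \ref{SecBM} is devoted to Brownian motion, and Section \ref{SecConc} contains the conclusions. The proofs are given in Appendix A.

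\section{General Formulation}
\label{SecGeneral}

The motion starts at the origin, and after each reset it starts there anew with no memory. The times between resets are independent of the motion and of each other. They are copies of an arbitrary random variable $0<R<\infty$, and we write $F(t)=\Pr(R>t)$, which is $\varphi_R^*(t)$ in \cite{MaCaMe19}. The subscript $m$ denotes averages for the motion without resets.

\subsection{Transport properties}

We assume that $\langle x^2(t)\rangle_m$ is bounded on finite intervals and that $\langle x^2(t)\rangle_m/(At^p)\to1$, with $A,p>0$. The renewal equation for the overall MSD gives \cite{MaCaMe19}
\begin{equation}
\langle\hat x^2(s)\rangle=\frac{\mathcal L[F(t)\langle x^2(t)\rangle_m]}{s\hat F(s)},
\label{renewal}
\end{equation}
where a hat or $\mathcal L$ denotes the Laplace transform. The fraction of the MSD that is retained at time $t$ is
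\begin{equation}
K(t)=\frac{\langle x^2(t)\rangle}{At^p}.
\end{equation}
The overall MSD is the motion MSD evaluated at the time $B_t\le t$ elapsed since the last reset, averaged over $B_t$. Hence
\begin{equation}
K(t)=K_p(t)+o(1),\qquad K_p(t)=\langle(B_t/t)^p\rangle,
\end{equation}
with no error term if $\langle x^2(t)\rangle_m=At^p$. In general $K(t)$ has no limit, so we define the \emph{retention} as
\begin{equation}
\kappa=\limsup_{t\to\infty}\frac1{\ln t}\int_1^tK(t')\frac{dt'}{t'} .
\label{kappa}
\end{equation}
It equals $\lim K(t)$ whenever this limit exists.

We describe the reset distribution by its truncated mean and the corresponding growth index,
\begin{equation}
m(t)=\int_0^tF(t')dt',\qquad
\theta=\limsup_{t\to\infty}\frac{\ln m(t)}{\ln t}\in[0,1].
\end{equation}
For $0<a<1$, let
\begin{equation}
\Phi(a)=\int_0^\infty\frac{F(t)}{t^a}dt=a\int_0^\infty\frac{m(t)}{t^{1+a}}dt .
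\label{Phi}
\end{equation}
The second form shows that $\Phi(a)<\infty$ for $a>\theta$, and the bound $m(t)\le t^a\Phi(a)$ shows that $\Phi(a)=\infty$ for $a<\theta$.

A power-law tail with $\gamma_R<1$ has $\theta=1-\gamma_R$. In that case $B_t/t$ tends to a beta variable with parameters $\theta$ and $1-\theta$, by the Dynkin--Lamperti theorem \cite{BGT}. Thus $K(t)\to k_p(\theta)$ \cite{BoChSo19}, where
\begin{equation}
k_p(a)=\frac{\Gamma(p+a)}{\Gamma(a)\Gamma(1+p)} .
\label{kp}
\end{equation}
This function is smooth on $[0,1]$ and increases strictly from $0$ to $1$. It satisfies $k_p(a)>a$ for $p<1$ and $k_p(a)<a$ for $p>1$, when $0<a<1$. We write
\[
k_p^-(a)=\min\{a,k_p(a)\},\quad k_p^+(a)=\max\{a,k_p(a)\}.
\]

Our main inequality holds on any time window. Given $0<t_0<t_1$, let $L=\ln(t_1/t_0)$ and $\vartheta=L^{-1}\ln[m(t_1)/m(t_0)]$, which lies in $[0,1]$ because $m$ is concave and nondecreasing. Then, \emph{for $0<p\le3$ and every reset distribution,}
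\begin{equation}
k_p^-(\vartheta)-\frac{C_p}{L}\le\frac1L\int_{t_0}^{t_1}K_p(t)\frac{dt}t\le k_p^+(\vartheta)+\frac{C_p}{L},
\label{window}
\end{equation}
\emph{where $C_p$ depends only on $p$} (see Appendix A1). Taking $t_0=1$ and $t_1\to\infty$ we obtain
\begin{equation}
k_p^-(\theta)\le\kappa\le k_p^+(\theta).
\label{range}
\end{equation}
This is the exact range of the retention, in the following sense (see Appendix A2).

i) For each $0<\theta<1$, every value in the interval \eqref{range} is attained by some reset distribution, with the upper limits that define $\theta$ and $\kappa$ being true limits. Power laws give the end $k_p(\theta)$. The end $\theta$ is given by reset times concentrated on widely separated scales.

ii) The restriction $p\le3$ is necessary. For every $p>3$ and $0<\theta<1$ there is a reset distribution with $\kappa<k_p^-(\theta)$.

There is also a statement with no time average. \emph{For every $p>0$ and every reset distribution,}
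\begin{equation}
\liminf_{t\to\infty}K(t)\le k_p(\theta)\le\limsup_{t\to\infty}K(t)
\label{pointwise}
\end{equation}
(see Appendix A3).

\subsection{First arrival}

Let $\tau_x$ be the first arrival time of the motion at $x$, and $Q_x(t)=\Pr(\tau_x>t)$. We assume that $Q_x(t)<1$ for $t>0$ and that
\begin{equation}
Q_x(t)=t^{-q+o(1)},\qquad 0<q<1,
\label{Q}
\end{equation}
at long times. The MFAT of the overall process is \cite{PaRe17,ChSo18,MaCaMe19}
\begin{equation}
T_F(x)=\frac{N(x)}{S(x)},
\label{TF}
\end{equation}
where $N(x)=\int_0^\infty F(t)Q_x(t)dt$ is the mean duration of a trip and $S(x)=\Pr(\tau_x<R)>0$ is its probability of success. Comparing $N(x)$ with $\Phi(a)$ for some $a$ between $\theta$ and $q$, we see that $T_F$ is finite if $\theta<q$ and infinite if $\theta>q$. This is the condition $\gamma_R+q>1$ of \cite{MaCaMe19}, written for a general tail.

We can now eliminate $\theta$ with Eq. \eqref{range}. For $0<p\le3$ there are three situations:

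i) If $\kappa<k_p^-(q)$, \emph{the MFAT is finite, whatever the reset distribution.} Indeed, $k_p^-(\theta)\le\kappa$ forces $\theta<q$.

ii) If $\kappa>k_p^+(q)$, \emph{the MFAT is infinite, whatever the reset distribution.} Indeed, $\kappa\le k_p^+(\theta)$ forces $\theta>q$.

iii) If $k_p^-(q)<\kappa<k_p^+(q)$, \emph{there are reset distributions with this retention and a finite MFAT, and others with the same retention and an infinite MFAT.} Indeed, $\kappa$ then lies in the interval \eqref{range} for all $\theta$ close to $q$, on both sides of it.

Both thresholds are therefore optimal. If $K(t)$ is known without averaging, Eq. \eqref{pointwise} gives in addition, for every $p>0$,
\begin{equation}
\begin{aligned}
\limsup_{t\to\infty} K(t)<k_p(q)&\ \Longrightarrow\ T_F<\infty,\\
\liminf_{t\to\infty} K(t)>k_p(q)&\ \Longrightarrow\ T_F=\infty .
\end{aligned}
\label{pointcrit}
\end{equation}
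Power laws show that $k_p(q)$ is optimal in both lines.

\section{Free motion}
\label{SecFree}

Our main examples are the motions considered in \cite{MaCaMe19}. The first is sub-diffusion, with Fourier-Laplace propagator $1/(s+Ds^{1-\gamma}k^2)$ and $0<\gamma\le1$. The second is a L\'evy flight, with propagator $1/(s+D|k|^\alpha)$ and $1<\alpha\le2$. Both reduce to diffusion at the end of the range. In this section we take $D=1$.

\subsection{Transport properties}

Sub-diffusion has $p=\gamma$ and $q=\gamma/2$ \cite{RaDi00}. Its MFAT is finite if $\kappa<\gamma/2$, and infinite if
\begin{equation}
\kappa>\frac{\Gamma(3\gamma/2)}{\Gamma(\gamma/2)\Gamma(1+\gamma)} .
\end{equation}
For $\gamma=1/2$ the two thresholds are $1/4$ and about $0.381$.

The MSD of a L\'evy flight is infinite. However, Section \ref{SecGeneral} applies without change to any observable whose mean grows as $At^p$. We use $\langle|x(t)|\rangle$, which has $p=1/\alpha$. Since $q=1-1/\alpha$ \cite{ChMe03}, the MFAT is finite if $\kappa<1-1/\alpha$, and infinite if
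\begin{equation}
\kappa>\frac{\alpha}{\pi}\sin\frac\pi\alpha .
\end{equation}

For $p>1$ the order of the thresholds is reversed. Fractional Brownian motion has $p=2H$ and $q=1-H$ \cite{Mo99}. When $H>1/2$, a retention arbitrarily close to $1-H$ is compatible with a finite MFAT, whereas power laws allow no more than $\Gamma(1+H)/[\Gamma(1-H)\Gamma(1+2H)]$. The random acceleration process, with position and velocity both reset, has $p=3$ and $q=1/4$ \cite{Si92}. Power laws then allow a retention of at most $15/128$, while the true threshold is $1/4$.

\subsection{First arrival}

We now turn to the size of the MFAT. For sub-diffusion and L\'evy flights, $\tau_x$ is distributed as $x^z\tau_1$ for $x>0$, with $z=2/\gamma$ and $z=\alpha$ respectively. The natural measure of the cost of the search is then $T_F(x)/x^z$. It can be made small near one distance at the expense of the others, so we consider its geometric mean over all scales,
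\begin{equation}
\mathcal C=\limsup_{X\to\infty}\exp\left[\frac1{\ln X}\int_1^X\ln\frac{T_F(x)}{x^z}\,\frac{dx}x\right].
\label{cost}
\end{equation}
\emph{For every reset distribution,}
\begin{equation}
\mathcal C\ge c(\theta)
\label{costbound}
\end{equation}
(see Appendix A4). Here $c(a)=\infty$ unless $0<a<q$. In that interval
\begin{equation}
c(a)=\frac{\Gamma(1-za)}{za\,\Gamma(z-za)}
\label{cSD}
\end{equation}
for sub-diffusion, and
\begin{equation}
c(a)=\frac{\pi\,[\Gamma(1+\alpha a)\Gamma(\alpha-\alpha a)]^{-1}}{2\sin\frac{\pi\alpha a}2\,\sin\frac{\pi\alpha(q-a)}2}
\label{cLF}
\end{equation}
for L\'evy flights. The bound is attained: if $t^{1-\theta}F(t)$ has a positive limit and $0<\theta<q$, then $T_F(x)/x^z\to c(\theta)$.

Among all reset distributions with a given index, power laws therefore have the lowest cost. The index is in turn restricted by the transport. Both motions have $p\le1$, so Eq. \eqref{range} gives $k_p^{-1}(\kappa)\le\theta\le\kappa$. If $K(t)$ converges, Eq. \eqref{pointwise} fixes $\theta$, and we obtain the sharp relation $\mathcal C\ge c(k_p^{-1}(\kappa))$.

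\subsubsection{Finite home range}

A walker with a bounded MSD has $\kappa=\theta=0$, and hence $\mathcal C=\infty$. For sub-diffusion and diffusion we can say exactly how slow its search must be. \emph{For any reset distribution with a finite MFAT,}
\begin{equation}
\sup_t\langle x^2(t)\rangle<\infty\iff\int_1^\infty\frac{x^{z+1}}{T_F(x)}dx<\infty
\label{home}
\end{equation}
(see Appendix A5). A finite home range thus requires an MFAT that grows faster than $x^{z+2}$ in this integral sense.

\section{Brownian motion}
\label{SecBM}

For Brownian motion $\langle x^2(t)\rangle_m=2Dt$, so $p=1$ and $q=1/2$. Since $k_1(a)=a$, the two sides of Eq. \eqref{window} differ only by the error term. Hence $\kappa=\theta$, and the ratio of $m(t)$ to $\exp\int_1^tK(t')dt'/t'$ stays between two positive constants. Moreover, $Q_x(t)$ is asymptotically proportional to $t^{-1/2}$, so the MFAT is finite if and only if $\Phi(1/2)<\infty$. From Eq. \eqref{Phi} we conclude that, \emph{for every reset distribution, $T_F$ is finite if and only if}
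\begin{equation}
\int_1^\infty\frac{dt}{t^{3/2}}\exp\left[\int_1^t\frac{\langle x^2(t')\rangle}{2Dt'^2}dt'\right]<\infty .
\label{test}
\end{equation}
A walker with a finite MFAT must therefore give up at least half of its diffusion coefficient on logarithmic average, and giving up more than half is always enough. The test also decides the critical case $\kappa=1/2$. For example, if $K(t)=1/2-b/\ln t+O(1/\ln^2t)$, the MFAT is finite exactly when $b>1$.

Equation \eqref{costbound} becomes a relation between the two observables alone. Restoring $D$, for $0<\kappa<1/2$ it reads
\begin{equation}
D\,\mathcal C\ge\frac{1}{2\kappa(1-2\kappa)},
\label{parabola}
\end{equation}
with equality for power laws with $\gamma_R=1-\kappa$. The right-hand side takes its minimum value $4$ at $\kappa=1/4$, that is, at $\gamma_R=3/4$. This concerns all distances at once. The optimization for one target, or for a prescribed distribution of targets, is a different problem \cite{NaGu16,EvRa25}.

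It is essential that the times between resets be independent and identically distributed. Ku\'smierz and Toyoizumi \cite{KuTo19} studied resets at rate $b/t$, with $t$ counted from the beginning of the search. They found $K=1/(1+b)$ and a finite MFAT for $b>1/2$, so that $\kappa$ can approach $2/3$. A finite MFAT observed together with $\kappa>1/2$ thus rules out every renewal model of Brownian motion with resets.

\section{Conclusions}
\label{SecConc}

We have shown that the transport and the first arrival of a reset motion are tied to each other for all reset time distributions. For $0<p\le3$, the retained fraction of the MSD fills exactly the interval between $\theta$ and $k_p(\theta)$. As a result, the MSD decides whether the MFAT is finite outside the interval between $q$ and $k_p(q)$, and the retention cannot decide it strictly inside. For Brownian motion this interval shrinks to a point and Eq. \eqref{test} settles every case. For the free motions of \cite{MaCaMe19}, we have also found the least possible cost of the search at each value of $\theta$.

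Some questions remain open. For $p>3$ we know that power laws are not extremal, but we have not found the smallest possible retention. For $p\ne1$ we have no test at the thresholds themselves. Finally, Eq. \eqref{costbound} relies on the positivity of a kernel, which we have established only for sub-diffusion, diffusion and L\'evy flights.

\section*{APPENDIX A. ASYMPTOTIC ANALYSIS}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we prove the results of the main text. Several classical ideas are involved. The link between $\langle B_t/t\rangle$ and the logarithmic derivative of a Laplace transform is standard in the theory of the arcsine law \cite{Be96}. Equation \eqref{pointwise} is of the type used in Mercerian theorems \cite{BGT}. Applying Jensen's inequality to the logarithm of a positive function follows Donsker and Varadhan \cite{DoVa75}, and the optimality of pure powers in Eq. \eqref{costbound} is analogous to Gal's theorem for scale-invariant search games \cite{Ga80}.

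Throughout, $G_a$ is a gamma variable of shape $a$, with $G_0=0$. We define
\[
f_p(s)=\frac1{\Gamma(1+p)}\int_0^\infty F(t)(st)^pe^{-st}dt
\]
and $f=f_0=\hat F$. Applying Eq. \eqref{renewal} to the function $t^p$ gives
\begin{equation}
J_p\equiv\frac{f_p(s)}{f(s)}=\langle K_p(G_{1+p}/s)\rangle\in[0,1].
\label{J}
\end{equation}

\subsection*{A1. Bounds on the retention}

We use the variable $u=-\ln s$, and a prime denotes $d/du$. An overbar denotes the average over $[u_0,u_1]=[\ln t_0,\ln t_1]$. The constants in all error terms depend only on $p$.

Shifting a function with values in $[0,1]$ by $\sigma$ changes its average by at most $|\sigma|/L$. Since $\langle|\ln G_{1+p}|\rangle<\infty$, Eq. \eqref{J} gives
\begin{equation}
\frac1L\int_{t_0}^{t_1}K_p(t)\frac{dt}t=\overline{J_p}+O(1/L).
\label{KJ}
\end{equation}
Let $\eta=J_1=(\ln f)'$. We have $f(s)=\langle m(G_1/s)\rangle$, and $m$ is concave and nondecreasing with $m(0)=0$. Hence $(1-e^{-1})m(1/s)\le f(s)\le m(1/s)$, and
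\begin{equation}
\bar\eta=\vartheta+O(1/L).
\label{eta}
\end{equation}
This proves Eq. \eqref{window} for $p=1$. Since $B_t\le t$, we have $K_p\ge K_1$ for $p<1$ and $K_p\le K_1$ for $p>1$, which gives the side of Eq. \eqref{window} that involves $\vartheta$ itself.

For the other side, let $Z=st$, with $t$ drawn from the density $F(t)e^{-st}/f(s)$. Its moments are $\mu_p(u)=\Gamma(1+p)J_p$. Let $G=G_{\bar\eta}$, so that $\langle G^p\rangle=\Gamma(1+p)k_p(\bar\eta)$. As $k_p$ is Lipschitz, it suffices to prove
\begin{equation}
\begin{aligned}
\overline{\mu_p}&\le\langle G^p\rangle+O(1/L),&&0<p<1,\\
\overline{\mu_p}&\ge\langle G^p\rangle-O(1/L),&&1<p\le3 .
\end{aligned}
\label{goal}
\end{equation}

\emph{The cases $p=2$ and $p=3$.} Differentiating the definition of $\mu_n$ gives $\mu_{n+1}=(n+\eta)\mu_n+\mu_n'$. Therefore
\begin{align*}
\mu_2&=\eta(\eta+1)+\eta',\\
\mu_3&=\eta(\eta+1)(\eta+2)+(2\eta+\eta^2/2+\mu_2)'.
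\end{align*}
Since $0\le\eta\le1$ and $0\le\mu_2\le2$, the derivatives average to $O(1/L)$. The polynomials are convex on $[0,1]$, so Jensen's inequality gives Eq. \eqref{goal}. We note for later use that $|\eta'|\le2$ and
\begin{equation}
\overline{\mu_2}-\langle G^2\rangle=V+\delta,
\label{mu2}
\end{equation}
where $V=\overline{(\eta-\bar\eta)^2}$ and $\delta=[\eta(u_1)-\eta(u_0)]/L$.

\emph{Non-integer $p<2$.} For $v>0$ put $h=\ln(1+v)$. Then $\langle e^{-vG}\rangle=e^{-h\bar\eta}$ and
\[
\langle e^{-vZ}\rangle=\frac{f(s+sv)}{f(s)}=e^{-Y},\quad Y=\int_0^h\eta(u-\sigma)d\sigma\ge0 .
\]
The shift estimate gives $|\bar Y-h\bar\eta|\le h^2/(2L)$. For non-integer $p>0$ and $y\ge0$ we use the representation
\[
y^p=\frac1{\Gamma(-p)}\int_0^\infty\Big[e^{-vy}-\sum_{0\le j<p}\frac{(-vy)^j}{j!}\Big]\frac{dv}{v^{1+p}} .
\]
Its integrand has a constant sign, so averages can be taken inside. We apply it to $Z$ and to $G$. The terms $j=0,1$ cancel in the difference, because $\overline{\mu_1}=\langle G\rangle$. Thus
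\begin{equation}
\overline{\mu_p}-\langle G^p\rangle=\frac1{\Gamma(-p)}\int_0^\infty\Delta(v)\frac{dv}{v^{1+p}},
\label{Delta}
\end{equation}
with $\Delta=\overline{e^{-Y}}-e^{-h\bar\eta}$. By Jensen's inequality,
\[
\Delta\ge e^{-\bar Y}-e^{-h\bar\eta}\ge-\frac{h^2}{2L}.
\]
The function $h^2v^{-1-p}$ is integrable, and $\Gamma(-p)$ is negative for $0<p<1$ and positive for $1<p<2$. This proves Eq. \eqref{goal} in both ranges.

\emph{The case $2<p<3$.} By Eq. \eqref{mu2}, Eq. \eqref{Delta} now holds with
\[
\Delta=\overline{e^{-Y}}-e^{-h\bar\eta}-\frac{v^2}2(V+\delta).
\]
Since $\Gamma(-p)<0$, we need an upper bound on $\Delta$. The second derivative of $e^{-y}$ is at most $1$ for $y\ge0$, so
\[
\overline{e^{-Y}}-e^{-h\bar\eta}\le-e^{-h\bar\eta}(\bar Y-h\bar\eta)+\tfrac12\overline{(Y-h\bar\eta)^2}.
\]
The Cauchy--Schwarz inequality and the shift estimate give $\overline{(Y-h\bar\eta)^2}\le h^2V+h^3/(2L)$. As $h\le v$, the terms in $V$ have a nonpositive sum, and
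\[
\Delta\le-e^{-h\bar\eta}(\bar Y-h\bar\eta)-\frac{v^2\delta}2+\frac{h^3}{4L}.
\]
For $v\ge1$ the right-hand side is $O(v^2/L)$. For $v\le1$ we use $|\eta'|\le2$, which gives $\overline{\eta(\cdot-\sigma)}-\bar\eta=-\sigma\delta+O(\sigma^2/L)$. Hence $\bar Y-h\bar\eta=-h^2\delta/2+O(h^3/L)$, and the right-hand side is
\[
\frac\delta2\left(e^{-h\bar\eta}h^2-v^2\right)+O(v^3/L)=O(v^3/L).
\]
The function $\min(v^2,v^3)v^{-1-p}$ is integrable, so Eq. \eqref{goal} follows. This completes the proof of Eq. \eqref{window}.

\subsection*{A2. Sharpness of the bounds}

Fix $0<\theta<1$. By Eq. \eqref{KJ}, $\kappa$ can be computed from the average of $J_p$ over $[0,U]$ as $U\to\infty$. Given a sequence $1=r_0<r_1<\dots$ tending to infinity, let $F(t)=1$ for $t<1$ and
\begin{equation}
F(t)=F_n\equiv r_{n+1}^{\theta-1},\qquad r_n\le t<r_{n+1}.
\label{lacunary}
\end{equation}
We will use $r_n=\lambda^n$ with $\lambda>1$, and $r_n=e^{n^2}$. In both cases $m(r_n)/r_n^\theta$ stays between two positive constants and $\ln r_{n+1}/\ln r_n\to1$. Therefore $\ln m(t)/\ln t\to\theta$, and the average of $J_1$ tends to $\theta$ by Eq. \eqref{eta}.

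Let $\epsilon>0$ be small and suppose that $r_n/\epsilon\le1/s\le\epsilon r_{n+1}$. For $p>0$,
\[
f_p(s)-\frac{F_n}s=\frac1{\Gamma(1+p)}\int_0^\infty[F(t)-F_n](st)^pe^{-st}dt .
\]
The range $t<r_n$ contributes at most $\epsilon^pf(s)/\Gamma(1+p)$. The range $t\ge r_{n+1}$ contributes at most $(F_n/s)\Pr(G_{1+p}>1/\epsilon)$ in absolute value, and $F_n/s\le f(s)/(1-e^{-1/\epsilon})$. Hence $J_p$ and $J_1$ both differ from $F_n/[sf(s)]$ by amounts that vanish with $\epsilon$, uniformly in $s$ and in the sequence. The excluded values of $u$ occupy a length of at most $2\ln(1/\epsilon)$ in each interval $[\ln r_n,\ln r_{n+1}]$. It follows that the average of $J_p$ tends to $\theta$ for $r_n=e^{n^2}$. It also follows that the retention $\kappa(\lambda)$ for $r_n=\lambda^n$ tends to $\theta$ as $\lambda\to\infty$.

For $r_n=\lambda^n$ and $t\ge1$ we can write $F(t)=t^{\theta-1}\psi_\lambda(\ln t)$, where $\psi_\lambda$ has period $\ln\lambda$ and takes values in $[\lambda^{\theta-1},1]$. As $s\to0$, we have $s^\theta f_p(s)=\Psi_p(u)+o(1)$ for $p\ge0$, with
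\[
\Psi_p(u)=\frac1{\Gamma(1+p)}\int_0^\infty y^{p+\theta-1}e^{-y}\psi_\lambda(u+\ln y)dy .
\]
Thus the average of $J_p$ converges, and $\kappa(\lambda)$ is the mean of $\Psi_p/\Psi_0$ over one period. It is continuous in $\lambda$ by dominated convergence, and it tends to $k_p(\theta)$ as $\lambda\to1$. Every value strictly between $k_p(\theta)$ and $\theta$ is therefore attained, and a power law gives $k_p(\theta)$ itself.

Now let $p>3$. Take $F(t)=t^{\theta-1}[1+\epsilon\cos(\omega\ln t)]$ for large $t$, which is decreasing if $\epsilon$ is small. With $b_p=\Gamma(p+\theta+i\omega)/\Gamma(p+\theta)$, we find
\[
J_p=k_p(\theta)\frac{1+\epsilon\,\mathrm{Re}(b_pe^{i\omega u})}{1+\epsilon\,\mathrm{Re}(b_0e^{i\omega u})}+o(1)
\]
as $u\to\infty$. Averaging over a period,
\[
\frac{\kappa}{k_p(\theta)}=1+\frac{\epsilon^2|b_0|^2}2\left(1-\mathrm{Re}\frac{b_p}{b_0}\right)+O(\epsilon^3).
\]
Euler's product for the gamma function gives
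\[
\frac{b_p}{b_0}=\prod_{n\ge0}\frac{1+i\omega/(\theta+n)}{1+i\omega/(\theta+p+n)} .
\]
The modulus exceeds $1$ for $\omega>0$ and diverges as $\omega\to\infty$. The argument varies continuously from $0$ at $\omega=0$ to the limit $\pi p/2$. For $3<p\le4$ we choose $\omega$ large, and for $p>4$ we choose it so that the argument is $2\pi$. In both cases $\mathrm{Re}(b_p/b_0)>1$, so $\kappa<k_p(\theta)=k_p^-(\theta)$ for small $\epsilon$.

\subsection*{A3. Bounds without time average}

By Eq. \eqref{J}, every limit point of $J_p$ as $s\to0$ lies between $\liminf K$ and $\limsup K$. Fix $0<a<1$, and note that $\int_0^\infty s^{a-1}f(s)ds=\Gamma(a)\Phi(a)$.

Let $w(s)\ge0$ be such that $w(s)/s^a$ is nonincreasing. For fixed $t$, the increasing function $(st)^p$ has mean $\Gamma(a+p)/\Gamma(a)$ under the density proportional to $s^{a-1}e^{-st}$. By Chebyshev's integral inequality, reweighting this density by $w(s)/s^a$ cannot increase the mean. Integrating against $F(t)dt$ we obtain
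\begin{equation}
\int_0^\infty wf_p\frac{ds}s\le k_p(a)\int_0^\infty wf\frac{ds}s .
\label{cheb}
\end{equation}
The inequality is reversed if $w(s)/s^a$ is nondecreasing.

Take $a>\theta$, and suppose that $J_p\ge\kappa_0>k_p(a)$ for $s\le s_0$. Choose $w=\min\{1,(s/\epsilon)^a\}$ with $\epsilon<s_0$. Both sides of Eq. \eqref{cheb} are finite because $\Phi(a)<\infty$. As $f$ is decreasing and $f\le1/s$, we get
\[
[\kappa_0-k_p(a)]f(s_0)\ln\frac{s_0}\epsilon\le\frac{k_p(a)}{s_0},
\]
which is false for small $\epsilon$. Hence $\liminf K\le k_p(a)$.

Take $a<\theta$, and suppose that $J_p\le\kappa_0<k_p(a)$ for $s\le s_0$. Choose $w=s^a$ for $s>\epsilon$ and $w=0$ otherwise. Since $f_p\le f\le1/s$, the integrals are finite, and the reversed inequality gives
\[
[k_p(a)-\kappa_0]\int_\epsilon^{s_0}s^{a-1}f(s)ds\le\int_{s_0}^\infty s^{a-2}ds .
\]
Letting $\epsilon\to0$ we find $\Phi(a)<\infty$, which is false. Hence $\limsup K\ge k_p(a)$.

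Letting $a\to\theta$ proves Eq. \eqref{pointwise}. Its left inequality is trivial for $\theta=1$, and so is its right inequality for $\theta=0$.

\subsection*{A4. MFAT as a function of the distance}

\emph{A positive kernel.} We first show that there is a function $g>0$ such that
\begin{equation}
\frac{1-\langle e^{-s\tau_1}\rangle}s=\int_0^\infty g(y)\langle e^{-s\tau_y}\rangle dy .
\label{kernel}
\end{equation}
For sub-diffusion $\langle e^{-s\tau_y}\rangle=\exp(-ys^{1/z})$ \cite{RaDi00}, and direct integration shows that we can take
\begin{equation}
g(y)=\frac{y^{z-1}-(y-1)_+^{z-1}}{\Gamma(z)},
\label{gSD}
\end{equation}
where $(y)_+=\max(y,0)$. For L\'evy flights $\langle e^{-s\tau_y}\rangle=\hat P(y,s)/\hat P(0,s)$ \cite{ChMe03}, where $\hat P(y,s)=\pi^{-1}\int_0^\infty\cos(ky)dk/(s+k^\alpha)$ is the propagator. We take
\begin{equation}
g(y)=\frac2\pi\int_0^\infty(1-\cos k)(1-\cos ky)\frac{dk}{k^\alpha}.
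\label{gLF}
\end{equation}
Since $\int_0^\infty(1-\cos ky)\hat P(y,s)dy=k^\alpha/[2s(s+k^\alpha)]$, we have $\int_0^\infty g(y)\hat P(y,s)dy=[\hat P(0,s)-\hat P(1,s)]/s$. This is Eq. \eqref{kernel}.

By scaling and uniqueness of Laplace transforms, the measure $Q_x(t)dt$ equals $x^z\int_0^\infty g(y)\Pr(\tau_{xy}\in dt)dy$. Integrating $F(t)$ against it gives
\begin{equation}
N(x)=x^z\int_0^\infty g(y)S(xy)dy .
\label{NS}
\end{equation}
Integrating $t^{a-1}$ instead, with $a>0$, gives
\begin{equation}
\frac{\langle\tau_1^a\rangle}a=c(a)\langle\tau_1^{a-1}\rangle,\quad
c(a)\equiv\int_0^\infty g(y)y^{z(a-1)}dy .
\label{cdef}
\end{equation}
For both motions $g(y)$ behaves as $y^{z-1}$ at zero and as $y^{z(1-q)-1}$ at infinity, up to constants. The integral $c(a)$ is therefore finite exactly for $0<a<q$. For sub-diffusion, the moments $\langle\tau_1^b\rangle=\Gamma(1-zb)/\Gamma(1-b)$, $b<q$, give Eq. \eqref{cSD}. For L\'evy flights, Eq. \eqref{gLF} gives $c(a)=(2/\pi)I(\alpha-\alpha a)I(1+\alpha a)$, where
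\[
I(\beta)=\int_0^\infty\frac{1-\cos y}{y^\beta}dy=\frac{\pi}{2\Gamma(\beta)\sin\frac{\pi(\beta-1)}2}
\]
for $1<\beta<3$. This is Eq. \eqref{cLF}.

\emph{The lower bound.} We have $N(x)=\langle m(x^z\tau_1)\rangle$ and $S(x)=\langle F(x^z\tau_1)\rangle$. Thus $N$ is nondecreasing, while $N(x)/x^z$ and $S$ are nonincreasing. In particular, the MFAT is finite for all $x$ or for none. In the second case there is nothing to prove, so we assume the first, which implies $\theta\le q$.

Let $W(x)=T_F(x)/x^z$. Equation \eqref{NS} and the monotonicity of $S$ give $W\ge W_0\equiv\int_0^1g(y)dy$. The same equation can be written as
\begin{equation}
1=\int_0^\infty\frac{g(y)}{y^z}\,\frac{N(xy)}{N(x)W(xy)}dy .
\label{one}
\end{equation}
Define $\ell(u)=\ln[W(e^u)/W_0]\ge0$ and $n(u)=z^{-1}\ln N(e^u)$. The function $n$ is nondecreasing with slope at most $1$. Let $a=\limsup_{U\to\infty}n(U)/U$.

Fix $\Lambda>0$, and let $c_\Lambda$ be the integral $c(a)$ restricted to $|\ln y|\le\Lambda$. Let $\nu(dh)$ be the probability distribution of $h=\ln y$ on $[-\Lambda,\Lambda]$ with weight $g(y)y^{z(a-1)}dy/c_\Lambda$. Restricting Eq. \eqref{one} to this range gives
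\[
1\ge\frac{c_\Lambda}{W_0}\int e^{z[n(u+h)-n(u)-ah]-\ell(u+h)}\nu(dh).
\]
By Jensen's inequality,
\[
\begin{split}
\int\ell(u+h)\nu(dh)\ge{}&\ln\frac{c_\Lambda}{W_0}\\
&+z\int[n(u+h)-n(u)-ah]\nu(dh).
\end{split}
\]
We integrate over $\Lambda\le u\le U-\Lambda$. Since $\ell\ge0$, the left-hand side gives at most $\int_0^U\ell(u)du$. On the right,
\[
\int_\Lambda^{U-\Lambda}[n(u+h)-n(u)]du=h[n(U)-n(0)]+O(\Lambda^2).
\]
We divide by $U$ and let $U\to\infty$ along a sequence with $n(U)/U\to a$. The last term of Jensen's inequality then drops out, and we obtain $\mathcal C\ge c_\Lambda$. Letting $\Lambda\to\infty$ gives $\mathcal C\ge c(a)$.

It remains to identify $a$. Concavity of $m$ gives $N(x)\ge m(x^z)\langle\min(\tau_1,1)\rangle$, so $a\ge\theta$. If $\theta=q$, then $c(a)=\infty=c(\theta)$. If $\theta<q$, take any $b\in(\theta,q)$. Then $m(t)\le Ct^b$ for some $C$ and all $t$, and $\langle\tau_1^b\rangle<\infty$, so $a\le b$. Hence $a=\theta$, which proves Eq. \eqref{costbound}.

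\emph{Equality.} Suppose that $t^{1-\theta}F(t)\to C>0$ with $0<\theta<q$. By Eq. \eqref{cdef}, $\langle\tau_1^{\theta-1}\rangle$ is finite because $\langle\tau_1^\theta\rangle$ is. Dominated convergence gives $N(x)/x^{z\theta}\to C\langle\tau_1^\theta\rangle/\theta$ and $S(x)/x^{z(\theta-1)}\to C\langle\tau_1^{\theta-1}\rangle$. Therefore $W(x)\to c(\theta)$.

\subsection*{A5. Finite home range}

Here $\langle x^2(t)\rangle_m=At^p$ with $p=2/z$ and $z\ge2$. The MSD is bounded if and only if $\langle R^{1+p}\rangle<\infty$. For power laws this is in \cite{BoChSo19,SiGoSa22}, and the general argument is short. The MSD is the convolution of $At^pF(t)$ with the renewal measure, whose mass on unit intervals is uniformly bounded. It is therefore bounded if $\sum_n(n+1)^pF(n)<\infty$, that is, if $\langle R^{1+p}\rangle<\infty$. Conversely, a bounded MSD and Eq. \eqref{renewal} give $\mathcal L[t^pF]\le C\hat F$ for some $C$ and all $s>0$. Splitting $\hat F$ at $t^p=2C$ yields $\mathcal L[t^pF]\le(2C)^{1+1/p}$, and letting $s\to0$ gives $\langle R^{1+p}\rangle<\infty$.

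Next, since $S(x)=\Pr(x^z\tau_1<R)$,
\begin{equation}
\int_0^\infty x^{z+1}S(x)dx=\frac{\langle R^{1+p}\rangle\langle\tau_1^{-1-p}\rangle}{z+2},
\end{equation}
and $\langle\tau_1^{-1-p}\rangle$ is finite. If $\langle R\rangle<\infty$, then $N(1)\le N(x)\le\langle R\rangle$ for $x\ge1$. The ratio of $1/T_F$ to $S$ is then bounded above and below, and Eq. \eqref{home} follows.

If $\langle R\rangle=\infty$, the MSD is unbounded and $N(x)\to\infty$. We must show that the integral in Eq. \eqref{home} diverges. Equations \eqref{gSD} and \eqref{NS} give
\[
N(x)=\frac1{\Gamma(z)}\int_0^\infty[y^{z-1}-(y-x)_+^{z-1}]S(y)dy .
\]
The bracket is concave in $x$ and vanishes at $x=0$. Hence $N$ is concave, and $N(y)\min(1,x/y)\le N(x)$ for all $x,y>0$. The bracket is also at most $(z-1)y^{z-1}\min(1,x/y)$. Using $S\le1$ for $y\le x_0$ and $S=N/T_F$ for $y>x_0$, we find
\[
N(x)\le\frac{x_0^z}{\Gamma(z+1)}+\frac{N(x)}{\Gamma(z-1)}\int_{x_0}^\infty\frac{y^{z-1}}{T_F(y)}dy .
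\]
If the integral in Eq. \eqref{home} converged, we could choose $x_0$ so that the last term is at most $N(x)/2$. Then $N$ would be bounded, which is a contradiction.

\end{document}
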